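# The Eisenstein kernel of Ribet's isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ne q$ be primes. We compare the Jacobian of the Shimura curve of discriminant $pq$ with the quotient of $J_0(pq)^{\rm new}$ by its cuspidal group. At an Eisenstein maximal ideal of residue characteristic $\ell\ge5$, the two are locally isomorphic except when $p\equiv q\equiv1\pmod\ell$ and each of $p,q$ is an $\ell$-th power modulo the other. In that case they are not. This proves Ogg's conjecture on the kernel of Ribet's isogeny at all Eisenstein primes $\ell\geq 5$, with no hypotheses. We also give a necessary and sufficient condition for the whole conjecture away from $6$. Finally, we show that for $p=7,13$ the conjecture fails at an Eisenstein ideal above $3$ for a set of primes $q$ of density $1/18$.

## 1. Introduction

Put $N=pq$ and $J=J_0(N)$. Let $A$ be the new quotient of $J$, and let $J'$ be the Jacobian of the Shimura curve of discriminant $N$. Ribet [R1] proved that $A$ and $J'$ are isogenous over $\mathbb Q$. All isogenies below are defined over $\mathbb Q$. They commute with the Hecke algebra $\mathbf T\subset\operatorname{End}(A)$, because $\operatorname{End}_{\mathbb Q}(A)\otimes\mathbb Q=\mathbf T\otimes\mathbb Q$.

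A maximal ideal of $\mathbf T$ is *Eisenstein* if it contains $\mathcal E=(T_r-r-1: r\nmid N)$. A subscript $\mathfrak m$ denotes the $\mathfrak m$-primary part or the completion, and $\mathrm{Ta}_{\mathfrak m}$ denotes the $\mathfrak m$-adic Tate module. Let $\mathcal C\subset J(\mathbb Q)$ be the cuspidal group and $\bar{\mathcal C}$ its image in $A$.

For $p\in\{2,3,5,7,13\}$, Ogg [Og] predicted an isogeny $A\to J'$ with kernel $\mathcal K\subset\bar{\mathcal C}$. With $M$ the numerator of $(q+1)/12$, the group $\mathcal K$ should be $\mathbb Z/M$ for $p\le5$, $\mathbb Z/2M$ for $p=7$, and $\mathbb Z/7\oplus\mathbb Z/M$ for $p=13$.

### Previous results

The following are the best results known to me; see also [AHP].

* The conjecture holds when the Shimura curve has genus at most $3$ [GR, GM], and for $N=65$ up to $2$-primary torsion [KP1].
* Helm [H] described the isogenies at non-Eisenstein ideals in terms of character groups. Using [R3], Klosin and Papikian [KP2] found counterexamples at non-Eisenstein ideals, for $N=7\cdot701$ and $13\cdot571$.
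* Yoo [Y] proved a lower bound. Let $\ell\ge5$, and suppose that no Eisenstein ideal above $\ell$ has $U_p\equiv U_q\equiv1$. Then every isogeny kills the $\ell$-part of $\bar{\mathcal C}$. He proved the same for $\ell=3\nmid(p-1)(q-1)$.
* The main theorem of [KP2] is a conditional upper bound. It assumes:
  * (a) the character groups of $A$ at $p$ and $q$ are isomorphic away from $6$ and the Eisenstein ideals;
  * (b) $\ell\ge5$ divides $q+1$ but not $p\pm1$, or vice versa;
  * (c) $A/A[\mathfrak m]\cong A$ for the Eisenstein ideal $\mathfrak m$ above $\ell$.

  It concludes that a minimal isogeny has $\ell$-primary kernel contained in $\bar{\mathcal C}[\ell]$. Through [KP2, Cor. 2.10], the proof also uses $\ell^2\nmid q+1$.

### New results

Call a prime $\ell$ **exceptional** if $p\equiv q\equiv1\pmod\ell$, $q$ is an $\ell$-th power modulo $p$, and $p$ is an $\ell$-th power modulo $q$.

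**Theorem A.** *Let $p\neq q$ be any primes, and let $\mathfrak m\subset\mathbf T$ be an Eisenstein maximal ideal of residue characteristic $\ell\ge5$. We allow $\ell\mid N$.*

1. *If $\ell$ is not exceptional, then*
$$\mathrm{Ta}_{\mathfrak m}J'\cong \mathrm{Ta}_{\mathfrak m}(A/\bar{\mathcal C})$$
*as Hecke and Galois modules. For every isogeny $\pi:A\to J'$ there is a non-zero-divisor $t\in\mathbf T_{\mathfrak m}$ with*
$$(\ker\pi)_{\mathfrak m}=\{P\in A[\mathfrak m^\infty]:tP\in\bar{\mathcal C}\}.$$
*There is one isogeny with $(\ker\pi)_{\mathfrak m}=\bar{\mathcal C}_{\mathfrak m}$ for all such $\mathfrak m$ simultaneously.*
2. *If $\ell$ is exceptional, no isogeny $\pi:A\to J'$ has $(\ker\pi)_{\mathfrak m}\subset\bar{\mathcal C}$.*

There is an Eisenstein ideal above every exceptional $\ell\geq 5$ [Y, Thm. 3.1]. For example, $5$ is exceptional for $N=11\cdot241$, since $241\equiv-1\pmod{11}$ and $11^{48}\equiv2^{-24}\equiv1\pmod{241}$.

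**Corollary B.**

1. *For $p\in\{2,3,5,7,13\}$ and every $q$, there is an isogeny $A\to J'$ whose kernel is the one predicted by Ogg at every Eisenstein ideal of residue characteristic at least $5$.*
2. *Let $\mathfrak m$ be as in Theorem A(1), and assume $A/A[\mathfrak m]\cong A$. If $\pi$ has minimal degree among the isogenies with kernel supported on a given set of maximal ideals, then $(\ker\pi)_{\mathfrak m}=\bar{\mathcal C}_{\mathfrak m}$.*

Part (2) sharpens the theorem of [KP2] to an equality and extends it to all non-exceptional $\ell\geq 5$. Part (1) needs none of (a), (b), (c).

For $r\mid N$, let $Y_r$ be the new sublattice of the character group of $J$ at $r$, and put $Y_r^\vee=\operatorname{Hom}(Y_r,\mathbb Z)$. These modules can be computed from Brandt matrices.

**Theorem C.** *Put $S=6\gcd(p-1,q-1)$. There is an isogeny $A\to J'$ whose kernel has the same prime-to-$S$ part as $\bar{\mathcal C}$ if and only if $Y_p[1/S]\cong Y_q^\vee[1/S]$ as $\mathbf T$-modules. For $p\in\{2,3,5,7,13\}$, this condition is equivalent to Ogg's conjecture up to $2$- and $3$-primary torsion.*

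**Theorem D.** *Suppose $3^k\,\|\,q+1$ with $k\ge1$, and $p\not\equiv1\pmod9$. Put $\mathfrak m=(3,\mathcal E,U_p-1,U_q+1)$.*

1. *Suppose $p\equiv1\pmod3$, $k\ge2$, and $q$ is a cube modulo $p$. Then $\mathfrak m$ is maximal, and there is no isogeny $\pi:A\to J'$ with $(\ker\pi)_{\mathfrak m}\subset A(\mathbb Q)$.*
2. *In all other cases in which $\mathfrak m$ is maximal, there is an isogeny for which $(\ker\pi)_{\mathfrak m}$ is a cyclic subgroup of $\bar{\mathcal C}$ of order $3^{k-1}$, as Ogg predicted.*

Thus Ogg's conjecture fails for $p=7,13$ whenever $q\equiv-1\pmod9$ is a cube modulo $p$. The first cases are $N=7\cdot71$ and $13\cdot53$.

We do not treat $\ell=2$ or the other ideals above $3$, and we do not determine $\mathrm{Ta}_{\mathfrak m}J'$ when $\ell$ is exceptional.

**Method.** We show that the isomorphism in Theorem A is governed by one ideal $\mathfrak n$, the annihilator of the Eisenstein series and the oldforms. It holds exactly when $\mathfrak n$ is principal. We find three explicit generators of $\mathfrak n$, and a modular unit decides when one of them suffices. The comparison of component groups and character groups goes back to Ogg, Ribet and Helm. Our use of matrix entries follows [BC, WW], and Proposition 4.1 adapts the numerical argument used at prime level in [CE].

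## 2. Preliminaries

Fix an odd prime $\ell$ and a generator of $\mathbb Z_\ell(1)$. Let $G=\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, let $G_r$ be a decomposition group at $r$, and let $\chi$ be the $\ell$-adic cyclotomic character. For $r\mid N$, put $r'=N/r$.

### 2.1. Monodromy

Let $Z$ be an abelian variety that is semistable at $r$. Let $X_r(Z)$ be its character group, and let $M_r(Z)=X_r(Z^\vee)$ be the period lattice in Raynaud's uniformization. The monodromy operator $N_r$ is the composite
$$\mathrm{Ta}_\ell Z\twoheadrightarrow M_r(Z)\otimes\mathbb Z_\ell\hookrightarrow X_r(Z)^\vee\otimes\mathbb Z_\ell\hookrightarrow \mathrm{Ta}_\ell Z .$$
The middle map is given by valuations of periods, and its cokernel is the $\ell$-part of the component group $\Phi_r(Z)$. The last map has saturated image, the *toric part* $F_r\mathrm{Ta}_\ell Z$. See [G].

Let $E$ be the completed maximal unramified extension of $\mathbb Q_r$. Choose $\tau_r$ in the inertia group at $r$ that fixes all $\ell$-power roots of units of $E$, and at which the Kummer cocycle of $r$ equals $1$. This is possible even for $r=\ell$. Indeed, $E^\times/\ell^n\to E(\mu_{\ell^n})^\times/\ell^n$ is injective for odd $\ell$, so by Kummer theory $\ell^{1/\ell}$ is not in the field generated by these roots of units.

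For $r\ne\ell$ we have $N_r=\tau_r-1$. For $r=\ell$ the formula holds for a purely toric variety, because each period is a unit times a power of $\ell$. It also holds for an ordinary $\ell$-divisible group over $\mathbb Z_\ell$: both sides vanish, because the Serre–Tate parameters are units. Only these two cases will be needed.

### 2.2. Character groups

For $r\mid N$, the group $X_r=X_r(J)$ consists of the degree-zero divisors on the supersingular points of $X_0(r')$ in characteristic $r$. The monodromy pairing is diagonal, with weights $|\mathrm{Aut}|/2$ dividing $12$. It gives inclusions $X_r\subset X_r^\vee$ and $Y_r\subset Y_r^\vee$, and $Y_r^\vee$ is the projection of $X_r^\vee$ to the new part.

**(F1)** [R2, Thm. 4.1] There is a Hecke-equivariant isomorphism $X_{r'}(J')\cong Y_r$ that respects the monodromy pairings.

**(F2)** [M, Appendix], [E] The group $\Phi_r(J)$ is killed by $\mathcal E$. If the weights are prime to $\ell$, its $\ell$-part is isomorphic to $\mathbb Z_\ell/\frac{(r-1)(r'+1)}{12}$ and is generated by $(0)-(\infty)$. On this group $w_r=-1$ and $w_{r'}=1$.

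**Lemma 2.1.** *If the weights at $r$ are prime to $\ell$, the image of $\mathrm{Ta}_\ell(J/\mathcal C)$ in $X_r\otimes\mathbb Q_\ell$ is $X_r^\vee\otimes\mathbb Z_\ell$. Consequently $M_r(A/\bar{\mathcal C})[1/6]\cong Y_r^\vee[1/6]$.*

*Proof.* Lift a point of $\mathcal C[\ell^n]$ to an $E$-point $g$ of the uniformizing semi-abelian variety. Then $g^{\ell^n}$ is a period $m$. Modulo $X_r\otimes\mathbb Z_\ell$, a corresponding element of $\mathrm{Ta}_\ell(J/\mathcal C)$ maps to $m/\ell^n$. This is the valuation of $g$, so it lies in $X_r^\vee$ and represents the component of the point. The first claim now follows from (F2). The second follows by projection, since $\mathrm{Ta}_\ell(J/\mathcal C)$ maps onto $\mathrm{Ta}_\ell(A/\bar{\mathcal C})$. ∎

### 2.3. The Eisenstein Hecke algebra

Let $\mathfrak m$ be an Eisenstein maximal ideal above $\ell$. Put $R=\mathbf T_{\mathfrak m}$ and $K=R\otimes\mathbb Q$.

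Consider the ring generated by the $T_r$ ($r\nmid N$) and by $w_p,w_q$ on $M_2(\Gamma_0(N))$. Let $\mathbb T$ be its completion at the preimage of $\mathfrak m$, which we also call $\mathfrak m$. It is reduced and finite flat over $\mathbb Z_\ell$. Let $\mathbb T^0$ be its cuspidal quotient, so that $\mathbb T\twoheadrightarrow\mathbb T^0\twoheadrightarrow R$. Each $w_r$ equals a sign $\epsilon_r$ in $\mathbb T$, and $U_r=-\epsilon_r$ in $R$.

**(F3)** [Y, §3] At least one of $U_p,U_q$ is $1$ in $R$. If $U_r=-1$, then $r\equiv-1\pmod\ell$.

So exactly one Eisenstein series belongs to $\mathbb T$. It defines a map $\mathbb T\to\mathbb Z_\ell$, whose kernel $I$ is generated by the elements $T_r-r-1$.

**(F4)** [M, II.9.7, II.14] A newform of prime level $r$ is reducible modulo a prime above $\ell$ only if that prime contains Mazur's Eisenstein ideal. That ideal contains $w_r+1$, and the quotient by it is cyclic of order the numerator of $(r-1)/12$.

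**(F5)** [CL], [Oh] The group $\mathcal C_{\mathfrak m}$ is the $\ell$-part of the group generated by $\theta=(1+\epsilon_pw_p)(1+\epsilon_qw_q)(\infty)$, and
$$\mathcal C_{\mathfrak m}\cong\mathbb Z_\ell\big/\tfrac{(p+\epsilon_p)(q+\epsilon_q)}{24}.$$
If $\ell\ge5$ or $\ell\nmid N$, then $\mathbb T^0/I\mathbb T^0$ is isomorphic to the same group.

**(F6)** [Oh], [WW, Lemma 2.4.1] For $\ell\ge5$, the multiplicative part at $\ell$ of $\mathrm{Ta}_{\mathfrak m}J$ is free of rank one over $\mathbb T^0$.

### 2.4. Lattices

Let $\tilde J$ be the generalized Jacobian of $X_0(N)$ relative to its four cusps. Put
$$L=\mathrm{Ta}_{\mathfrak m}J,\quad \hat L=\mathrm{Ta}_{\mathfrak m}(J/\mathcal C),\quad H=\mathrm{Ta}_{\mathfrak m}\tilde J,\quad \Lambda=\mathrm{Ta}_{\mathfrak m}(A/\bar{\mathcal C}),\quad L'=\mathrm{Ta}_{\mathfrak m}J'.$$
Let $W=L\otimes\mathbb Q$, and let $V\cong K^2$ be its new summand. Then $H\otimes\mathbb Q=W\oplus\mathbb Q_\ell(1)$. The projections of $L$ and $\hat L$ to $V$ are $\mathrm{Ta}_{\mathfrak m}A$ and $\Lambda$. We regard $L'$ as a lattice in $V$ by means of an isogeny. A *stable lattice* is one preserved by the Hecke and Galois actions.

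Write $P^*$ for the dual of a lattice in $W$, or in $V$, under the Weil pairing $\langle\, ,\rangle$ of $J$. The lattice $\hat L$ is the cuspidal projection of $H_1(X_0(N),\text{cusps};\mathbb Z_\ell)_{\mathfrak m}$, and this relative homology group is Poincaré dual to $H=H_1(Y_0(N),\mathbb Z_\ell)_{\mathfrak m}$. Hence
$$\hat L^*=H\cap W,\qquad \Lambda^*=H\cap V.\tag{1}$$
The Weil pairing of $J'$ is $\langle\nu\,\cdot,\cdot\rangle$ for some $\nu\in K^\times$, since both pairings are alternating and make $K$ self-adjoint. Thus $L'^*=\nu L'$.

The variety $A$ is purely toric at each $r\mid N$. On $V$, put $F_r=\ker N_r=\operatorname{im}N_r$, and write $F_rP=F_r\cap P$. The group $G_r$ acts on $V/F_r$ by the unramified character sending Frobenius to $U_r$. It acts on $F_r$ by $\chi$ times that character. Up to sign, the monodromy form on $F_r$ is $(N_rv,N_rv')\mapsto\langle N_rv,v'\rangle$. For this form, $F_rP^*$ is the dual of $N_rP$.

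For $\ell\ge5$, Lemma 2.1 identifies $N_r\Lambda$ with $(Y_r^\vee)_{\mathfrak m}$, and hence $F_r\Lambda^*$ with $(Y_r)_{\mathfrak m}$. So (F1) gives a $K$-linear isomorphism $F_r\to F_{r'}$ inducing an isomorphism of pairs
$$(F_r\Lambda^*\subset N_r\Lambda)\ \cong\ (N_{r'}L'\subset F_{r'}L').\tag{2}$$
It carries the monodromy form of $J$ to that of $J'$.

## 3. Matrix entries

In this section $\ell$ is any odd prime. Every constituent of $W$ is ordinary at $\ell$: use $T_\ell\equiv1$ if $\ell\nmid N$, and (F3) and (F4) if $\ell\mid N$.

Choose $\iota$ in the inertia group at $\ell$ with $\chi(\iota)=-1$. It acts as an involution, so every stable lattice splits into eigenspaces, $P=P^-\oplus P^+$. Here $P^-$ is the multiplicative part and is $G_\ell$-stable. The spaces $W^\pm$ are isotropic and dual to each other. Since $\mathcal C$ is rational, $\hat L^-=L^-$.

Both $W^\pm$ are free of rank one over $\mathbb T^0\otimes\mathbb Q$. Choose bases, with the minus coordinate first. We obtain a representation
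$$\sigma\longmapsto\begin{pmatrix}a(\sigma)&b(\sigma)\\c(\sigma)&d(\sigma)\end{pmatrix}\in \mathrm{GL}_2(\mathbb T\otimes\mathbb Q)$$
of determinant $\chi$, whose Eisenstein component we take to be $\operatorname{diag}(\chi,1)$.

By Chebotarev its traces lie in $\mathbb T$. Since $\iota=\operatorname{diag}(-1,1)$, the entries $a(\sigma),d(\sigma)$ also lie in $\mathbb T$. They satisfy $a\equiv\chi$ and $d\equiv1\pmod I$.

Let $B$ and $C$ be the $\mathbb T$-modules spanned by the $b(\sigma)$ and the $c(\sigma)$. The identity $b(\sigma)c(\sigma')=a(\sigma\sigma')-a(\sigma)a(\sigma')$ shows that $BC\subset I$. Every stable lattice satisfies $BP^+\subset P^-$ and $CP^-\subset P^+$.

For $r\mid N$, write
$$N_r=\begin{pmatrix}a_r&b_r\\c_r&-a_r\end{pmatrix},\qquad a_r\in I,\qquad b_rc_r=-a_r^2 .$$
Define
$$x=b_pc_q,\qquad y=b_qc_p,\qquad z=a_pa_q,\qquad\text{so that}\quad xy=z^2 .$$

**Lemma 3.1.** *We have $B=\mathbb Tb_p+\mathbb Tb_q$, $C=\mathbb Tc_p+\mathbb Tc_q$ and $I=(a_p,a_q,x,y)$. If $\phi:C\to\mathbb F_\ell$ is a nonzero $\mathbb T$-linear map, then $\chi^{-1}\cdot(\phi\circ c)$ defines a nonzero class in $H^1(\mathbb Q,\mathbb F_\ell(-1))$ that is trivial at $\ell$ and unramified outside $N$.*

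*Proof.* Matrix multiplication shows that $\chi^{-1}\cdot(\phi\circ c)$ is a cocycle. It vanishes on $G_\ell$. Its class is nonzero, because a coboundary that vanishes at $\iota$ is zero.

If $\phi(c_p)=\phi(c_q)=0$, the class is everywhere unramified. But the $\chi^{-1}$-eigenspace of the $\ell$-class group of $\mathbb Q(\mu_\ell)$ is zero. This is clear for $\ell=3$, and for $\ell\geq 5$ it follows from Herbrand's theorem, since the second Bernoulli number is $1/6$. By Nakayama's lemma, $c_p$ and $c_q$ generate $C$.

Similarly, a nonzero map $\phi:B\to\mathbb F_\ell$ gives a nonzero class $\phi\circ b\in H^1(\mathbb Q,\mu_\ell)$. This is the Kummer class of a product $\prod_{r\mid N\ell}r^{n_r}$, and $n_r=\phi(b(\tau_r))$. If $\ell\nmid N$, then $\tau_\ell$ acts trivially. So $\phi$ cannot kill both $b_p$ and $b_q$, and these elements generate $B$.

Thus $BC=(a_p^2,a_q^2,x,y)$. Modulo $I'=(a_p,a_q,x,y)\subset I$, the map $a\chi^{-1}$ is therefore an everywhere unramified character, hence trivial. Taking determinants gives $d\equiv1\pmod{I'}$. It follows that $T_r\equiv r+1$ for $r\nmid N\ell$. If $\ell\nmid N$, then also $T_\ell=u+\ell/u\equiv1+\ell$, where $u=d(\mathrm{Frob}_\ell)$. Hence $I'=I$. ∎

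In the next lemma all entries are projected to $K$.

**Lemma 3.2.**

1. *If $U_q=-1$, then $B=Rb_p$ and $a_q,y,z\in Rx$. Every stable lattice $P\subset V$ satisfies $P=F_qP\oplus P^-$.*
2. *If $U_p=1$ and $p\not\equiv1\pmod\ell$, then $C=Rc_q$ and $a_p,y,z\in Rx$. Every stable lattice $P\subset V$ satisfies $P=F_pP\oplus P^+$.*

*Proof.* (1) Let $\sigma\in G_q$ be a Frobenius element. Then $\sigma+q$ kills $F_q$, and $a(\sigma)+q\equiv2q$ is a unit. So $F_q=K(\beta,1)$ with $\beta=-b(\sigma)/(a(\sigma)+q)\in B$. Since $\beta P^+\subset P^-$, the decomposition of $P$ follows.

The columns of $N_q$ lie in $F_q$, so $a_q=\beta c_q$ and $b_q=-a_q\beta\in\mathfrak mB$. Hence $B=Rb_p$ and $a_q\in Rx$. Finally, $y=-a_q(\beta c_p)$ and $z$ lie in $Ra_q$.

(2) Choose $\sigma\in G_p$ with $\chi(\sigma)\not\equiv1\pmod\ell$. The first column of $\sigma-1$ lies in $F_p$. So $F_p=K(1,\gamma)$ with $\gamma=c(\sigma)/(a(\sigma)-1)\in C$. Then $c_p=a_p\gamma$ and $a_p=-\gamma b_p$, and we conclude as in (1). ∎

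## 4. The new ideal

In §§4–6 we assume $\ell\ge5$. Let $\mathfrak n\subset\mathbb T$ be the annihilator of the Eisenstein series and all the oldforms. It maps isomorphically onto an ideal of finite index in $R$, with which we identify it.

**Proposition 4.1.** *We have $\mathfrak n=(x,y,z)$, and $\mathbb T/(a_p,x,y)$ is torsion-free.*

*Proof.* The operator $N_{r'}$ vanishes on the Eisenstein component and on the forms coming from level $r$. Hence $x,y,z\in\mathfrak n$.

Let $\mathbb T_r$ be the quotient of $\mathbb T$ acting on the cusp forms that come from level $r$. By Lemma 3.1 it is generated by $a_r$. So $\mathbb T_r=\mathbb Z_\ell[[\alpha_r]]/(h_r)$, where $\alpha_r\mapsto a_r$ and $h_r$ is a distinguished polynomial or $1$. We have $h_r(0)\ne0$, since the Eisenstein eigenvalues are not cuspidal. Moreover
$$r-1\ \text{ divides }\ h_r(0)\ \text{ in }\mathbb Z_\ell .\tag{3}$$
This is trivial unless $\ell\mid r-1$. In that case $\epsilon_r=-1$ by (F3), and (F4) gives a surjection $\mathbb T_r/I\mathbb T_r\to\mathbb Z_\ell/(r-1)$.

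By Lemma 3.1 we have maps
$$\mathbb Z_\ell[[\alpha_p,\alpha_q]]/(\alpha_p\alpha_q)\twoheadrightarrow\mathbb T/(x,y,z)\twoheadrightarrow\mathbb T/\mathfrak n\hookrightarrow\mathbb Z_\ell\times\mathbb T_p\times\mathbb T_q .$$
Write an element of the source as a constant plus $\alpha_pf_p(\alpha_p)+\alpha_qf_q(\alpha_q)$. This shows that the kernel of the composite is $(u_p,u_q)$, where $u_r=\alpha_rh_r(\alpha_r)$.

Modulo $BC$, the map $a\chi^{-1}$ is a pro-$\ell$ character. By Kronecker–Weber it kills $\tau_r^{r-1}$, so $(r-1)a_r\in BC$. The kernel of the first map therefore contains elements
$$g_r\equiv(r-1)\alpha_r\pmod{(\alpha_p^2,\alpha_q^2)}.$$
Write $g_r=f(\alpha_r)u_r+\tilde f(\alpha_{r'})u_{r'}$. Comparing linear terms gives $f(0)h_r(0)=r-1$ and $\tilde f(0)=0$. By (3), $f$ is a unit. Nakayama's lemma now gives $(g_p,g_q)=(u_p,u_q)$.

So the second map is an isomorphism. It follows that $\mathbb T/(a_p,x,y)\cong\mathbb Z_\ell[[\alpha_q]]/(u_q)$, which is torsion-free. ∎

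The proof also shows that $\mathbb T_r/I\mathbb T_r\cong\mathbb Z_\ell/(r-1)$. Combining the proposition with Lemma 3.2, and exchanging $p$ and $q$ if necessary, we obtain:

**Corollary 4.2.** *If $p$ and $q$ are not both $\equiv1\pmod\ell$, then $\mathfrak n$ is generated by $x$ or by $y$.*

**Lemma 4.3.** *The module $H^-$ is free of rank one over $\mathbb T$.*

*Proof.* There is an exact sequence $0\to\mathbb Z_\ell(1)\to H^-\to L^-\to0$. By (F6), we can choose $e\in H^-$ lifting a generator of $L^-$. Put $n=|\mathcal C_{\mathfrak m}|$. By (F5), $n=|\mathbb T^0/I\mathbb T^0|>1$.

By (1), $[L:H\cap W]=n$. So the projection of $H$ to the Eisenstein line is $n^{-1}\mathbb Z_\ell(1)$. As $n>1$, it is generated by the projection of $e$.

Choose $i\in I$ with image $n$ in $\mathbb T^0$. Then $(n-i)e$ generates $\mathbb Z_\ell(1)$. Hence $H^-=\mathbb Te$, and this module is faithful. ∎

We choose the basis so that $H^-=\mathbb T$. By (1),
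$$(\mathrm{Ta}_{\mathfrak m}A)^-=\Lambda^-=R,\qquad(\Lambda^*)^-=\mathfrak n.\tag{4}$$

## 5. Identifying the lattice

**Proposition 5.1.** *If $\mathfrak n$ is generated by $x$ or by $y$, then $tL'=\Lambda$ for some $t\in K^\times$.*

*Proof.* By symmetry, assume $\mathfrak n=(x)$. Then $b_p$ and $c_q$ are invertible in $K$. By (4), $(\Lambda^*)^-=x\Lambda^-$. Dualizing gives $(\Lambda^*)^+=x\Lambda^+$. Thus $\Lambda^*=x\Lambda$.

Put $n=[R:xR]$. For a stable lattice $P\subset V$, put $\varphi_r(P)=[F_rP:N_rP]$. Consider
$$P^+\xrightarrow{N_p}N_pP\subset F_pP\longrightarrow P^-,\qquad P^-\xrightarrow{N_q}N_qP\subset F_qP\longrightarrow P^+,$$
where the last arrows are the projections. The composites are $b_p$ and $c_q$. All terms have the same rank, so all the maps are injective. Therefore
$$\varphi_p(P)\le[P^-:b_pP^+],\qquad\varphi_q(P)\le[P^+:c_qP^-].\tag{5}$$
The product of the right-hand sides is $[P^-:xP^-]=n$. If both inequalities are equalities, the projections give
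$$(N_pP\subset F_pP)\cong(b_pP^+\subset P^-),\qquad(N_qP\subset F_qP)\cong(c_qP^-\subset P^+).\tag{6}$$

By (2), we have $\varphi_{r'}(L')=[N_r\Lambda:xF_r\Lambda]=n/\varphi_r(\Lambda)$. Hence
$$\varphi_p(L')\varphi_q(L')\cdot\varphi_p(\Lambda)\varphi_q(\Lambda)=n^2 .$$
This forces equality in (5) for both $L'$ and $\Lambda$. Now (6) and (2) give
$$(b_pL'^+\subset L'^-)\cong(xF_q\Lambda\subset N_q\Lambda)\cong(x\Lambda^+\subset c_q\Lambda^-)\cong(b_p\Lambda^+\subset\Lambda^-).$$
The composite is multiplication by some $t\in K^\times$. Thus $tL'^\pm=\Lambda^\pm$. ∎

## 6. The case $p\equiv q\equiv1\pmod\ell$

Here $\ell\nmid N$, and $\epsilon_p=\epsilon_q=-1$ by (F3). By (F2), $\Phi_p(J)_{\mathfrak m}=\Phi_q(J)_{\mathfrak m}=0$. Lemma 2.1 then gives
$$N_r\hat L=F_rL=N_rL,\qquad N_r\Lambda=N_r\mathrm{Ta}_{\mathfrak m}A.\tag{7}$$

We choose $G_p$ and $G_q$ so that $a_p,a_q$ are invertible in $K$; then so are all the $b_r$ and $c_r$. This requires $F_r\ne V^\pm$ on each constituent of $V$. These constituents have no complex multiplication, so the stabilizer in $G$ of a line has infinite index, and hence measure zero. Almost every conjugate of $G_r$ therefore works.

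**Lemma 6.1.** *We have $H^+=L^+=C$. Hence the first coordinate maps $N_pH$ onto the ideal $(a_p,x)$ of $\mathbb T$, and $N_qH$ onto $(a_q,y)$.*

*Proof.* If $L^+\neq CL^-$, then $L/(L^-\oplus CL^-)$ has a quotient $\mathbb Z/\ell$ with trivial Galois action. By duality, $J[\mathfrak m]$ contains $\mu_\ell$.

Vatsal [V, Thm. 1.1] proved that, for odd $\ell$ of semistable reduction, every subgroup $\mu_\ell\subset J_0(N)$ lies in the Shimura subgroup. On that subgroup $w_N=-1$ [LO]. But $w_N=\epsilon_p\epsilon_q=1$ on $J[\mathfrak m]$, a contradiction. The second assertion follows from Lemma 3.1. ∎

**Proposition 6.2.** *We have $y\in(a_p,x)\subset\mathbb T$ if and only if $q$ is not an $\ell$-th power modulo $p$.*

*Proof.* **Step 1: reduction modulo $\ell$.** The element $a_p$ is nonzero on every component where $N_p\ne0$. On new components this holds by our choice, and on old ones because $h_p(0)\neq0$. So the projection $N_pH\to H^-$ is injective, and its image $(a_p,x)$ has finite index in $(a_p,x,y)$.

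The latter ideal is saturated by Proposition 4.1. Hence $y\in(a_p,x)$ if and only if
$$N_pH\otimes\mathbb F_\ell\longrightarrow H^-/\ell H^-\tag{8}$$
is injective.

**Step 2: vanishing cycles.** The points of $\tilde J$ are degree-zero line bundles with a trivialization at each cusp. The Deligne–Rapoport model of $X_0(N)$ modulo $p$ consists of two copies of $X_0(q)$, crossing at the set $\mathcal S$ of supersingular points. Each copy contains two cusps.

The rigidified bundles that are trivial on both copies form a torus $\mathbb G_m^{\mathcal S}$. Its Tate module $D$ is a saturated submodule of $\mathrm{Ta}_\ell\tilde J$. It is the span of the vanishing cycles, so it contains the image of $N_p$ by the Picard–Lefschetz formula.

The torus $\mathbb G_m^{\mathcal S}$ maps onto the toric part of $J_{\bar{\mathbb F}_p}$. The kernel is the diagonal $\mathbb G_m$, on which $w_q=1$. So the eigenspace $w_p=w_q=-1$ of $D$ maps isomorphically onto the same eigenspace of $F_p\mathrm{Ta}_\ell J$. By (F2), the latter is contained in the image of $N_p$. Hence $N_pH=D\cap H$, and
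$$N_pH\otimes\mathbb F_\ell=\mathbb G_m^{\mathcal S}[\ell]\cap\tilde J[\ell]_{\mathfrak m}.$$

The kernel of (8) is the intersection of this $\mathbb T$-module with $H^+/\ell H^+$. Since $H^+=L^+$ is dual to $L^-\cong\mathbb T^0$, the module $H^+/\ell H^+$ has a one-dimensional socle. So (8) fails to be injective exactly when this socle reduces into $\mathbb G_m^{\mathcal S}$.

**Step 3: the socle.** Put $n=(p-1)(q-1)$ and
$$f(\tau)=\frac{\Delta(\tau)\Delta(pq\tau)}{\Delta(p\tau)\Delta(q\tau)} .$$
Then $f\circ w_p=f\circ w_q=1/f$ and $\operatorname{div}f=n\theta$.

Take the parameter $e^{2\pi i\tau}$ at $\infty$, and transport it to the other cusps by the Atkin–Lehner involutions. This gives formal parameters along the cusps over $\mathbb Z_p$. In each of them $f$ has leading coefficient $1$.

These parameters rigidify $\mathcal O(\frac n\ell\theta)$, and so define a point $Q\in\tilde J(\mathbb Q)[\ell]$. By (F5), its image in $J$ has order $\ell$ and is killed by $\mathfrak m$. The map $\tilde J(\mathbb Q)[\ell]\to J(\mathbb Q)$ is injective, because $\mu_\ell(\mathbb Q)=1$. So $Q$ is killed by $\mathfrak m$. Being rational, it spans the socle of $H^+/\ell H^+$.

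**Step 4: reduction modulo $p$.** Consider the copy of $X_0(q)$ that contains $\infty$. There $\frac n\ell\theta$ restricts to the divisor of $g^{(p-1)/\ell}$, where $g=\Delta(q\tau)/\Delta(\tau)$. Since $g\circ w_q=q^{-12}/g$, the leading coefficients of $g$ at the two cusps are $1$ and $q^{-12}$.

So $Q$ is trivial on this copy if and only if $q^{12(p-1)/\ell}\equiv1\pmod p$. Applying $w_p$ gives the same condition on the other copy. As $\ell\nmid12$, the condition says that $q$ is an $\ell$-th power modulo $p$. ∎

**Proposition 6.3.** *If $q$ is not an $\ell$-th power modulo $p$, then $\mathfrak n=(x)$. If $\ell$ is exceptional, then $\mathfrak n$ is not principal.*

*Proof.* Suppose that $q$ is not an $\ell$-th power modulo $p$. Then $\mathfrak n\subset(a_p,x)$, by Propositions 4.1 and 6.2.

Put $s=a_p/b_p\in K$, so that $F_p=K(1,-s)$. Each $\xi\in\mathfrak n$ is the first coordinate of a vector in $N_pH$. By the injectivity in Step 1, that vector lies in $V$. So it equals $(\xi,-s\xi)$ and belongs to $\Lambda^*$. Thus $s(\Lambda^*)^-\subset(\Lambda^*)^+$. Dualizing gives $s\Lambda^-\subset\Lambda^+$, that is, $(0,s)\in\Lambda$.

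Apply $N_q$ to this vector. By (7) and Lemma 6.1, we get $b_qs\in Ra_q+Ry$. Now $y=-a_pb_qs$ and $a_p\in\mathfrak m$, so $b_qs=\mu a_q$ for some $\mu\in R$. Multiplying by $x/a_q$ gives $z=-\mu x$, and multiplying by $-a_p$ gives $y=-\mu z$. Hence $\mathfrak n=(x)$.

Now suppose that $\mathfrak n$ is principal. As $\mathbb T$ is local, one of $x,y,z$ generates it. If $z$ does, then so does $x$, because $xy=z^2$. So $y\in(x)$ or $x\in(y)$. By Proposition 6.2, or by its version with $p$ and $q$ exchanged, $\ell$ is not exceptional. ∎

**Proposition 6.4.** *If some isogeny $\pi:A\to J'$ has $(\ker\pi)_{\mathfrak m}\subset\bar{\mathcal C}$, then $\mathfrak n$ is principal.*

*Proof.* Use $\pi$ to embed $L'$ in $V$. Then $\mathrm{Ta}_{\mathfrak m}A\subset L'\subset\Lambda$, so $L'^-=R$. Since $\Lambda^*\subset L'^*=\nu L'$, the module $\mathfrak d=\nu^{-1}\mathfrak n$ is an ideal of $R$. By (7), $N_qL'=N_q\Lambda$. Dualizing gives $F_qL'=\nu^{-1}F_q\Lambda^*$.

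Identify $F_p$ and $F_q$ with $K$ by the first coordinate. By (4),
$$F_p\Lambda^*\subset\mathfrak n,\qquad F_qL'\subset\mathfrak d,\qquad a_p\in N_p\Lambda,\qquad a_q\in N_qL'.$$
Write $\langle v,v'\rangle=\lambda(\det(v,v'))$, with $\lambda:K\to\mathbb Q_\ell$ a nondegenerate linear form. Up to sign, the monodromy form of $J$ on $F_p$ is $\lambda(\xi\xi'/b_p)$, and that of $J'$ on $F_q$ is $\lambda(\nu\xi\xi'/b_q)$. So the isometry (2) for $r=p$ is multiplication by an element $\gamma\in K^\times$ with
$$\nu\gamma^2b_p=\pm b_q .$$

By (2), both $\xi=\gamma a_p$ and $\eta=a_q/(\gamma\nu)$ lie in $\mathfrak d$. Using $a_r^2=-b_rc_r$, we find
$$\nu\xi^2=\mp y,\qquad\nu\xi\eta=z,\qquad\nu\eta^2=\mp x .$$
Hence $\mathfrak d=(\xi,\eta)^2\subset\mathfrak d^2$. By Nakayama's lemma $\mathfrak d=R$, so $\mathfrak n=\nu R$. ∎

## 7. Proofs of Theorem A, Corollary B and Theorem C

**Proof of Theorem A.** Part (2) follows from Propositions 6.3 and 6.4.

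Suppose $\ell$ is not exceptional. By Corollary 4.2, Proposition 6.3 and symmetry, Proposition 5.1 applies. Given an isogeny $\pi$, use it to embed $L'$ in $V$. Then $\mathrm{Ta}_{\mathfrak m}A\subset L'=t^{-1}\Lambda$. Taking minus parts and using (4) gives $t\in R$. Thus $(\ker\pi)_{\mathfrak m}=t^{-1}\Lambda/\mathrm{Ta}_{\mathfrak m}A$ has the stated form.

By Faltings's theorem,
$$\operatorname{Hom}(A/\bar{\mathcal C},J')\otimes\mathbb Z_\ell=\operatorname{Hom}_G(\mathrm{Ta}_\ell(A/\bar{\mathcal C}),\mathrm{Ta}_\ell J').$$
There are finitely many Eisenstein ideals. By the Chinese remainder theorem and Nakayama's lemma, some homomorphism $\psi:A/\bar{\mathcal C}\to J'$ is an isomorphism on $\mathrm{Ta}_{\mathfrak m}$ for all the ideals under consideration.

Let $\psi_0$ be any isogeny $A/\bar{\mathcal C}\to J'$, and let $m$ be the product of the residue characteristics. Then $\psi+jm\psi_0$ has the same property, and it is an isogeny for all but finitely many $j\in\mathbb Z$. Compose it with $A\to A/\bar{\mathcal C}$. ∎

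**Proof of Corollary B.** We first compute $\bar{\mathcal C}_{\mathfrak m}$ for $\ell\ge5$; compare [CL].

Suppose $(U_p,U_q)=(1,-1)$. A Frobenius element at $q$ has trace $-(q+1)$ on $V$, and this is congruent to $q+1$ modulo $I$. So $q+1$ kills $\bar{\mathcal C}_{\mathfrak m}$. The kernel of $\mathcal C_{\mathfrak m}\to\bar{\mathcal C}_{\mathfrak m}$ is a module over $\mathbb T_p/I\mathbb T_p$, so $p-1$ kills it. By (F5), $\bar{\mathcal C}_{\mathfrak m}\cong\mathbb Z_\ell/(q+1)$. Such an $\mathfrak m$ exists whenever $\ell\mid q+1$ [Y, §3].

Suppose $(U_p,U_q)=(1,1)$. Pull back $(\infty)-(0)$ from $X_0(r')$ and apply $1-w_r$. The result is $(1-r)\theta$, which is therefore old. So $\gcd(p-1,q-1)$ kills $\bar{\mathcal C}_{\mathfrak m}$.

For Ogg's values of $p$, no prime $\ell\ge5$ divides $p-1$. So none is exceptional, and
$$\bar{\mathcal C}\otimes\mathbb Z_\ell\cong\mathbb Z_\ell/(q+1)\oplus\mathbb Z_\ell/(p+1)\cong\mathcal K\otimes\mathbb Z_\ell .$$
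Part (1) now follows from Theorem A.

For (2), suppose that $t$ in Theorem A is not a unit. Then $\ker\pi\supset A[\mathfrak m]$, so $\pi$ factors through $A/A[\mathfrak m]\cong A$. This contradicts minimality. ∎

**Proof of Theorem C.** By Lemma 2.1 and (F1),
$$M_r(A/\bar{\mathcal C})[1/S]\cong Y_r^\vee[1/S],\qquad M_r(J')\cong Y_{r'} .$$
So the condition is necessary.

Conversely, assume the condition. Then there is a quasi-isogeny $\psi:A/\bar{\mathcal C}\to J'$ inducing an isomorphism on $M_q[1/S]$. Indeed, the rational period lattices and $\operatorname{Hom}(A/\bar{\mathcal C},J')\otimes\mathbb Q$ are all free of rank one over $\mathbf T\otimes\mathbb Q$.

Let $\mathfrak m$ be any maximal ideal of $\mathbf T$ of residue characteristic $\ell\nmid S$. Define $K,V,\Lambda,L'$ as before, using $\psi$ to embed $L'$ in $V$. We complete all modules at $\mathfrak m$.

Choose $r\mid N$ with $r\not\equiv1\pmod\ell$, and $\sigma\in G_r$ with $\chi(\sigma)\not\equiv1\pmod\ell$. A polynomial in $\sigma$ over $\mathbb Z_\ell$ then acts on $V$ as an idempotent $e$ with kernel $F_r$. Thus
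$$e\Lambda\cong Y_r^\vee\cong Y_{r'}\cong eL',\qquad L'\cong Y_{r'}\oplus Y_{r'}^\vee .$$

We claim that $tL'=\Lambda$ for some $t\in K^\times$. If $\mathfrak m$ is Eisenstein, this is Theorem A. Otherwise the residual representation is irreducible, since a reducible semistable one has semisimplification $1\oplus\chi$ [R4]. Every simple subquotient of a stable lattice $P$ is isomorphic to this representation, on which $e\neq0$. So $eP$ generates $P$ as a Hecke and Galois module, and the claim follows from $e\Lambda\cong eL'$.

The lattices $L'$ and $\Lambda$ have the same image in $V/F_q$, so $tY_p=Y_p$. By duality and the hypothesis, $t^{\pm1}$ also preserve $Y_p^\vee$, $Y_q$ and $Y_q^\vee$. Hence they preserve $L'$, and $L'=\Lambda$.

It follows that, for large $j$, the map $S^j\psi$ is an isogeny of degree dividing a power of $S$. The last assertion of the theorem follows from the computation of $\bar{\mathcal C}$ above. ∎

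## 8. Proof of Theorem D

Now $\ell=3$. If $p\equiv1\pmod3$, then $\mathfrak m$ is maximal [Y, §3]; in the other cases we assume this.

By (F4) there are no oldforms at $\mathfrak m$. So $\mathbb T^0=R$, $L=\mathrm{Ta}_{\mathfrak m}A$ and $\hat L=\Lambda$. We write $I$ for $IR$. Lemma 3.2(1) gives the second isomorphism in (6) for every stable lattice. Hence (F1) yields
$$(c_qL'^-\subset L'^+)\cong(N_pL\subset F_pL).\tag{9}$$
As in the proof of Theorem A, a local isomorphism of lattices suffices to produce the isogeny in part (2).

### Component groups

An automorphism of order $3$ of an elliptic curve preserves no subgroup of order $q$, since $q\equiv2\pmod3$. So the weights at $p$ are prime to $3$, and (F2) and Lemma 2.1 apply at $p$.

At $q$, we claim that
$$[L^+:c_qL^-]=|\Phi_q(J)_{\mathfrak m}|=\begin{cases}3&\text{if }p\equiv1\pmod3,\\1&\text{otherwise.}\end{cases}\tag{10}$$
On $X_q$ we have $w_q=-\mathrm{Frob}$. So the relevant eigenspace of $X_q\otimes\mathbb Z_3$ consists of the divisors on which both $\mathrm{Frob}$ and $w_p$ act by $-1$. It has an orthogonal basis of signed sums over orbits of $\langle\mathrm{Frob},w_p\rangle$. The norm of each basis vector is a unit times the weight of its orbit.

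If $p\equiv2\pmod3$, no weight is divisible by $3$. If $p=3$, a single point has such a weight, and it contributes nothing to this eigenspace. If $p\equiv1\pmod3$, exactly two points do. They are given by the two eigenlines of an automorphism of order $3$ on the $p$-torsion of the curve with $j=0$. Both have weight $3$, and they are exchanged by $\mathrm{Frob}$ and by $w_p$. Since $\mathcal E$ kills $\Phi_q(J)$, this proves (10).

### The case $p\not\equiv1\pmod3$

By Lemma 3.2, both isomorphisms in (6) hold for every stable lattice. By (10), $L^+=c_qL^-$. By Lemma 2.1, $b_p\Lambda^+=L^-=\Lambda^-$. So (9) becomes
$$(c_qL'^-\subset L'^+)\cong(b_pL^+\subset L^-)\cong(c_q\Lambda^-\subset\Lambda^+).$$
Thus $L'\cong\Lambda$. By (F5), $\bar{\mathcal C}_{\mathfrak m}$ is cyclic of order $3^{k-1}$, as required.

### The case $p\equiv4,7\pmod9$

By (F2) and (F5), the groups $R/I$, $\mathcal C_{\mathfrak m}$ and $\Phi_p(J)_{\mathfrak m}$ are cyclic of order $3^k$.

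The module $L^-$ is free over $R$, by Mazur's argument [M, II.14]. Namely, $J(\bar{\mathbb F}_3)[\mathfrak m]\otimes\bar{\mathbb F}_3$ embeds in $H^0(X_0(N)_{\bar{\mathbb F}_3},\Omega^1)[\mathfrak m]$. The latter has dimension at most one by the $q$-expansion principle. By Cartier duality, $L^-$ is cyclic. We normalize $L^-=R$.

Lemmas 3.1 and 3.2(1) give $I=(a_p,x)$ and $B=Rb_p$. The element $b_p$ is invertible in $K$, because the constituents of $V$ are irreducible. The ideal $\mathfrak b=b_pL^+$ contains $x$. The first coordinate gives identifications
$$N_pL=Ra_p+\mathfrak b\supset I,\qquad F_pL=\{v\in R:a_pv\in\mathfrak b\}\subset R .$$
Since $[F_pL:N_pL]=3^k=[R:I]$, both inclusions are equalities. Hence $a_p\in\mathfrak b$ and $\mathfrak b=I$. Now (9) and (10) read
$$(c_qL'^-\subset L'^+)\cong(I\subset R),\qquad[I:xR]=3.\tag{11}$$

*Suppose $I$ is not principal.* Then $L'^-\not\cong L^-$. An isogeny with $(\ker\pi)_{\mathfrak m}\subset A(\mathbb Q)$ would identify these two modules, so no such isogeny exists.

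*Suppose $I$ is principal.* By (11), $xR=\varpi I$ with $|R/\varpi R|=3$. So $R$ is a discrete valuation ring. A stable lattice $P$ is then determined up to scaling by $[P^+:c_qP^-]$. This index is $3^k$ for $L'$, and it is $3\cdot3^{k-1}$ for $L+3\Lambda$. Hence $L'\cong L+3\Lambda$, which corresponds to the subgroup of $\bar{\mathcal C}_{\mathfrak m}$ of order $3^{k-1}$.

The following lemma therefore completes the proof of Theorem D.

**Lemma 8.1.** *The ideal $I$ is non-principal if and only if $k\ge2$ and $q$ is a cube modulo $p$.*

*Proof.* For $\sigma\in G_p$ we have $N_p(\sigma-1)=0$. The upper left entry gives
$$b_pc(\sigma)=-a_p(a(\sigma)-1).\tag{12}$$
Since $\mathbb F_3(-1)\cong\mu_3$, the classes in Lemma 3.1 are Kummer classes. If $\phi\neq0$ kills $c_p$, its class is that of $q^{\pm1}$, and it is trivial at $3$.

Suppose that $k=1$ or that $q$ is not a cube modulo $p$. Then $q$ is not a cube in at least one of $\mathbb Q_3$ and $\mathbb Q_p$. So no nonzero $\phi$ kills $c(G_p)$, and $c(G_p)$ generates $C$. By (12), $x\in Ra_p$. Hence $I=(a_p)$.

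Now suppose that $k\ge2$, that $q$ is a cube modulo $p$, and that $I$ is principal. The discrete valuation ring $R$ has quotient $\mathbb Z/9$, so $R=\mathbb Z_3$. By (11), $x$ has valuation $k+1$, and so $a_p$ has valuation $k$. Thus
$$b_pC=(a_p^2,x)=3^{k+1}R,\qquad c_p\in3C .$$
The map $C\to C/3C\cong\mathbb F_3$ therefore gives the Kummer class of $q^{\pm1}$, which is trivial at $p$. As $G_p$ acts trivially on $\mu_3$, it follows that $c(G_p)\subset3C$.

By (12), $a(\sigma)\equiv1\pmod9$ for all $\sigma\in G_p$. But a Frobenius element has $a(\sigma)\equiv p\pmod{3^k}$. This contradicts $p\not\equiv1\pmod9$. ∎
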